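\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newenvironment{pf}{\noindent\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\sub}{\subseteq}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SO}{\mathrm{SO}}
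\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\title{All Even Unimodular Lattices\\ from One Conference Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We determine which lattices can be built from a conference matrix by means
of ideals. Chapman \cite{Ch} used a skew conference matrix of order
$n=l+1$, divisible by~8, to let the integers of $\Q(\sqrt{-l})$ act on
$D_n^+$. Multiplying by an ideal, he obtained new even unimodular lattices,
among them the Leech lattice. A single ideal never gives minimum norm above
$2\sqrt{l/3}$. We prove that about $\log_2n$ prime ideals, each acting through
a copy of the matrix with some signs changed, give \emph{every} even
unimodular lattice of rank~$n$ (Theorem~\ref{codes}). In particular, when
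$l$ is prime, every such lattice comes from quadratic residue codes.

We then allow arbitrary odd integers off the diagonal, so that $l$ can grow
while $n$ stays fixed. Now one ideal is enough. The lattices attached to
distant ideal classes can be prescribed independently (Theorem~\ref{indep}),
and for almost every matrix the class group runs through the whole genus,
with the frequencies given by the mass formula (Theorem~\ref{equi}).
Our proofs give no bound for the size of the primes or of~$l$, and they give
no new bound for the minimum norm of a unimodular lattice.

Earlier constructions from quadratic residue codes and from quadratic rings,
such as those in \cite{BSC,Ch,Nebe,Sak}, produce particular lattices.
Kneser's neighbours do reach a whole genus, and Chenevier \cite{Che} found
their distribution, but there every isotropic line modulo $q$ is available.
Here we have only two codes modulo~$q$. Section~5 follows the method of
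Ellenberg and Venkatesh \cite{EV} and rests on a theorem of Gorodnik and Oh
\cite{GO}. Theorem~\ref{indep} is an analogue, with a unitary group in place
of a torus, of the mixing conjecture of Michel and Venkatesh
(see~\cite{Kha}).

Throughout, $n$ is a positive multiple of~8, and $V$ is the space $\Q^n$ of
column vectors with the dot product and the standard basis $e_1,\ldots,e_n$.
The \emph{norm} of $x$ is $x\cdot x$. We write $L_0=D_n$ for the lattice of
integer vectors of even norm, and $L=D_n^+$ for the lattice generated by
$L_0$ and $(\frac12,\ldots,\frac12)$. The isometry classes of even unimodular
lattices of rank $n$ form a finite set~$\cg_n$. Let $w$ be the probability
measure on $\cg_n$ for which $w(\La)$ is proportional to $1/|\Aut(\La)|$.

\section{Conference matrices}

Let $\cw_n(l)$ be the finite set of skew-symmetric $n$-by-$n$ matrices $W$
whose off-diagonal entries are odd integers and which satisfy $W^2=-lI$.
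It is empty unless $l\equiv7$ (mod~8), and we always assume this congruence.
The members of $\cw_n(n-1)$ are exactly the skew conference matrices of
order~$n$. Put $K=\Q(\sqrt{-l})$ and $\co=\Z[\frac12(1+\sqrt{-l})]$.

The first half of the next lemma extends \cite[Lemmas 3.1 and 3.2]{Ch}.

\begin{lem}\label{odd}
Let $W$ be a real skew-symmetric matrix with $W^2=-lI$. Then
$W\in\cw_n(l)$ if and only if $\om=\frac12(I+W)$ maps each of $L$ and $L_0$
into itself.
\end{lem}
\begin{pf}
Both $\om$ and $\om^\top=I-\om$ multiply norms by the even integer $(l+1)/4$.
Let $W\in\cw_n(l)$. All entries of $I\pm W$ are odd, so $\om$ and $\om^\top$
take the generators $e_i\pm e_j$ of $L_0$ to integer vectors of even norm.
They therefore preserve $L_0$ and its dual. The dual consists of vectors of
integer norm, and is the union of the cosets of $0$, $s$, $e_1$ and $s+e_1$,
where $s=(\frac12,\ldots,\frac12)$. Every vector in $e_1+L_0$ has odd norm.
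As $\om s$ and $s-\om s$ have even norm, $\om s$ lies in one of the first two
cosets, that is, in~$L$.

Conversely, suppose that $\om L_0\sub L_0$. Applying $\om$ to $2e_i$ and to
$e_i+e_j$ shows that the columns of $I+W$ are integral and congruent to one
another modulo~2. The diagonal entries are~1, so all entries are odd.
\end{pf}

Thus $L$ is an $\co$-module in which $\sqrt{-l}$ acts as~$W$. More generally,
suppose that $l$ is squarefree and that $\co$ acts on an even unimodular
lattice $\La$, with complex conjugation corresponding to transposition. For
a nonzero ideal $\ci$ of $\co$ put
$$\La[\ci]=N(\ci)^{-1/2}\,\ci\La.$$
The proof of \cite[Theorem 3.1]{Ch} shows that $|\La:\ci\La|=N(\ci)^{n/2}$,
that $\La[\ci]$ is even unimodular, and that its isometry class depends only
on the ideal class of~$\ci$. We write $L_W[\ci]$ when $\La=L$ and the action
comes from~$W$.

A \emph{switching} of $W$ is a matrix $DWD$, where $D$ is diagonal with
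entries~$\pm1$. It lies in $\cw_n(l)$ whenever $W$ does. We need two facts
about switchings. For $u$, $v\in V$ let $u\wedge v$ be the map
$x\mapsto(v\cdot x)u-(u\cdot x)v$. This identifies $\ext U$ with the Lie
algebra $\so(U)$ for each subspace $U$ of~$V$.

\begin{lem}\label{start}
Let $W$ be a skew conference matrix, and let $U_0$ be spanned by the vectors
$e_i$ and $We_i$ for $i\le3$. Then $\dim U_0=6$. For $i<j\le3$, the switching
obtained by negating coordinates $i$ and $j$ has the form
$$W+Z\pm4\,e_i\wedge e_j,$$
where $Z\in\so(U_0)$ commutes with~$W$.
\end{lem}
\begin{pf}
The leading 3-by-3 block of $W$ has operator norm $\sqrt3$, while $W$
multiplies lengths by $\sqrt l>\sqrt3$. So no nonzero vector supported on the
first three coordinates is taken by $W$ to another such vector, and
$\dim U_0=6$. Let $E$ be the orthogonal projection onto the span of $e_i$
and~$e_j$. Then
$$(I-2E)W(I-2E)=W-2(EW+WE)+4EWE.$$
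Here $EWE=\pm e_i\wedge e_j$. The matrix $EW+WE$ is skew, has its image in
$U_0$, and commutes with $W$ because $W^2$ is scalar.
\end{pf}

\begin{lem}\label{grow}
Let $W$ be a skew conference matrix and let $U$ have codimension $c$ in~$V$.
There is a switching $W'$ of $W$ such that $U+W'U$ has codimension at most
$c(c-1)/(n-1)$.
\end{lem}
\begin{pf}
Let $P$ be the orthogonal projection onto $U$, put $u=n-c$, and let $\|A\|^2$
denote the sum of the squares of the entries of a matrix~$A$. If $D$ has
diagonal entries $d_i$ and $W'=DWD$, then
$$\|PW'P\|^2=\sum_{a,b,i,j}d_ad_bd_id_j\,P_{ai}W_{ij}P_{jb}W_{ab}.$$
When we average over $D$, only the terms with $\{a,b\}=\{i,j\}$ survive. The
average is therefore
$$\sum_{i\ne j}(P_{ii}P_{jj}-P_{ij}^2)=u^2-u.$$
Since $\|W'P\|^2=lu$, some switching has $\|(I-P)W'P\|^2\ge lu-u(u-1)$.
No singular value of $(I-P)W'P$ exceeds $\sqrt l$, so its rank is at least
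$u-u(u-1)/l$. This rank is $\dim(U+W'U)-u$. Hence the codimension of
$U+W'U$ is at most
$$n-2u+\frac{u(u-1)}{n-1}=\frac{c(c-1)}{n-1}.$$
\end{pf}

\section{Adeles}

A \emph{marked lattice} is a pair $(\La,\La_0)$, where $\La$ is even
unimodular of rank~$n$ and $\La_0=\{x\in\La:x\cdot v\in2\Z\}$ for some
$v\in\La\setminus2\La$ of norm divisible by~4. Taking $v=2e_1$ shows that
$(L,L_0)$ is one. The marks are needed only in Section~5.

For every prime $p$, an even unimodular lattice becomes a sum of hyperbolic
planes over~$\Z_p$. So it embeds in $V$, by the Hasse--Minkowski theorem.
By Witt's theorem in $\La/2\La$ and Hensel's lemma, any two marked lattices
are isometric over every~$\Z_p$. The isometries can be taken to be proper,
since $(L,L_0)$ is preserved by the reflection in $e_1-e_2$.

Let $\A$ and $\A_f$ be the rings of adeles and of finite adeles of~$\Q$. Let
$\GO^+(V)$ be the identity component of the algebraic group of similitudes
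of~$V$, and let $G$ be its quotient by the scalars. The space
$$\cx=G(\Q)\backslash G(\A)$$
is compact \cite[Theorem 5.5]{PR}. We write $[g]$ for the image in $\cx$ of an
adelic point $g$ of $G$, or of a group mapping to~$G$. If $g\in\GO^+(V)(\A)$,
then $gL$ denotes the lattice whose completions are $g_p(L\otimes\Z_p)$.
After rescaling, $(gL,gL_0)$ is a marked lattice. Its isometry class depends
only on~$[g]$, and we call it the \emph{class} of~$[g]$. The class is a locally
constant function on $\cx$, and takes every possible value.

Let $w_0$ be the distribution of the class under the invariant probability
measure on~$\cx$. It gives positive weight to each class of marked lattices.
On forgetting the marks we obtain~$w$. Indeed, if $\Aut^+(\La)$ is the group
of proper automorphisms of~$\La$, then $\La$ accounts for
$2/|\Aut(\La):\Aut^+(\La)|$ double cosets, each of measure proportional to
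$1/|\Aut^+(\La)|$.

The next lemma expresses the familiar fact that these lattices form a single
spinor genus.

\begin{lem}\label{spinor}
Let $\mu$ be a probability measure on $\cx^k$ which is invariant under right
translation by $\Spin(V)(\A)^k$. Under $\mu$ the classes of the $k$
coordinates are independent, and each has distribution~$w_0$. In particular,
every class occurs on $[\Spin(V)(\A)]$.
\end{lem}
\begin{pf}
Let $S$ be the image of $\Spin(V)(\A)$, a normal subgroup of $G(\A)$, and let
$B$ be the product of $G(\R)$ with the image of the stabilizer of $(L,L_0)$
in $\GO^+(V)(\A_f)$. We claim that $G(\A)=G(\Q)SB$.

A finite idele is the product of a positive rational number and an idele
which is a unit at every prime. By the four squares theorem, each positive
rational number is the multiplier of an element of $\GO^+(V)(\Q)$, and also
the spinor norm of an element of $\SO(V)(\Q)$. Now let $u\in\Z_p^\times$, and
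take a hyperbolic basis $x_1,y_1,x_2,y_2,\ldots$ of $L\otimes\Z_p$.
Multiplying all the $x_i$ by $u$ gives a proper similitude with
multiplier~$u$. Multiplying $x_1$ by $u$ and $y_1$ by $u^{-1}$ gives a rotation
with spinor norm~$u$. For $p=2$ these maps are congruent to~1 modulo~2, and so
preserve~$L_0\otimes\Z_2$. Thus we can remove first the multiplier and then
the spinor norm of any element of $\GO^+(V)(\A_f)$. This proves the claim.

The orbit $[g]S=[Sg]$ is compact. Its unique invariant probability measure is
the image of that on $\Spin(V)(\Q)\backslash\Spin(V)(\A)$ under
$x\mapsto[xg]$. The resulting distribution of classes is unchanged when $g$ is
multiplied on the left by $G(\Q)$ or by $S$, or on the right by~$B$. So it is
the same for all orbits. The invariant measure on $\cx$ is an average of
orbit measures, and hence this distribution is~$w_0$. Finally, $\mu$ is an
average of products of orbit measures.
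\end{pf}

\section{Quadratic residue codes}

For $W\in\cw_n(l)$ let $T_W\sub\SO(V)$ be the torus consisting of the matrices
$aI+bW$ with $a^2+lb^2=1$. We first show that a short product of such tori,
acting at the prime~2 alone, reaches every class. We then trade each factor
of the product for a code modulo an odd prime.

As $l\equiv7$ (mod~8), we can fix a square root of $-l$ in~$\Q_2$. Let $U$ be
a $W$-stable subspace of~$V$. Then $U\otimes\Q_2=X\oplus Y$, where $X$ and $Y$
are the two eigenspaces of~$W$. They are totally isotropic because $W$ is skew.
Let $T^\perp$ be the torus which acts as $T_W$ on $U^\perp$ and trivially
on~$U$, and put
$$H=\SO(U)\times T^\perp\sub\SO(V).$$
Let $\rho$ take an element of the Lie algebra of $H(\Q_2)$ to its component
mapping $Y$ to~$X$. We regard this component as an element of~$\ext X$.
If $u_X$ denotes the component of $u$ in~$X$, then
\begin{equation}\label{rho}
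\rho(u\wedge v)=u_X\wedge v_X\qquad(u,v\in U),
\end{equation}
and $\rho$ vanishes on everything which commutes with~$W$.

The proof of the following lemma uses the thickening argument of Margulis
(compare~\cite{EM}).

\begin{lem}\label{step}
Suppose that $\dim U\ge6$. Let $f$ be an analytic map from a neighbourhood
$\Omega$ of $0$ in $\Q_2^d$ to $H(\Q_2)$, with $f(0)=1$, such that
$\rho\circ df_0$ maps onto~$\ext X$. Then the closure of
$[f(\Omega)\,T_W(\Q_2)]$ in $\cx$ contains $[\Spin(U)(\A)]$.
\end{lem}
\begin{pf}
Let $t\in T_W(\Q_2)$ act as $4$ on $X$ and as $1/4$ on~$Y$. Write
$t=t_Ut_\perp$ with $t_U\in\SO(U)(\Q_2)$ and $t_\perp\in T^\perp(\Q_2)$.
Being a square, $t_U$ lifts to $\Spin(U)(\Q_2)$, and its powers tend to
infinity.

The group $\Spin(U)$ is absolutely almost simple and is split over~$\Q_2$.
By strong approximation \cite[Theorem 7.12]{PR}, the only
$\Spin(U)(\Q_2)$-invariant elements of
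$L^2(\Spin(U)(\Q)\backslash\Spin(U)(\A))$ are the constants. By the
Howe--Moore theorem \cite{HM}, matrix coefficients on the orthogonal complement
of the constants vanish at infinity. So, given $x\in\Spin(U)(\A)$ and a
neighbourhood $\mathcal N$ of~1 in that group, for every large $r$ we have
\begin{equation}\label{mix}
y\,t_U^r=\ga\,x\,y'
\end{equation}
for some $y$, $y'\in\mathcal N$ and $\ga\in\Spin(U)(\Q)$. From now on we
replace these elements by their images in $\SO(V)(\A)$.

Let $P$ be the stabilizer of $Y$ in $H(\Q_2)$. Fix a basis of $V\otimes\Q_2$
consisting of eigenvectors of $W$ in $U\otimes\Q_2$ and in
$U^\perp\otimes\Q_2$. Let $P_s$ consist of the elements of $P$ whose matrices
are congruent to~1 modulo~$2^s$. The map $z\mapsto t_U^{-r}zt_U^r$ fixes the
diagonal blocks of $z\in P$ and multiplies the block from $X$ to $Y$ by~$16^r$.
Hence it maps $P_s$ into itself.

The Lie algebra of $P$ is the kernel of~$\rho$. By our hypothesis and the
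implicit function theorem, $f(\Omega)P_s$ is a neighbourhood of~1 in
$H(\Q_2)$. If $\mathcal N$ is small enough we can therefore write
$y=f(b)zy''$, where $b\in\Omega$, $z\in P_s$ and $y''$ is the component of $y$
away from~2.

The group $T^\perp(\Q)\backslash T^\perp(\A)$ is compact. So there are
arbitrarily large $r$ for which $t_\perp^r=\tau\eta$, with
$\tau\in T^\perp(\Q)$ and $\eta$ in any given neighbourhood of~1. As $\tau$ is
central in~$H$, equation (\ref{mix}) gives
$$f(b)\,t^r=\tau\ga\cdot x\cdot y'\,(t_U^{-r}zt_U^r\,y'')^{-1}\eta.$$
The first factor on the right is rational. The last is as close to~1 as we
wish, if we choose $s$ large, then $\mathcal N$ small, and then $r$ as above.
Thus $[f(b)t^r]$ approximates~$[x]$.
\end{pf}

\begin{prop}\label{twoadic}
Let $W$ be a skew conference matrix of order~$n$. There are switchings
$W_1,\ldots,W_k$ of $W$, with $k<\log_2(n\ln n)+3$, such that every even
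unimodular lattice of rank $n$ is isometric to $a_1\cdots a_kL$ for some
$a_j\in T_{W_j}(\Q_2)$. Here the $a_j$ act at the prime~$2$ only.
\end{prop}
\begin{pf}
Once $W_1,\ldots,W_j$ have been chosen, let $C_j$ be the closure of
$$[T_{W_1}(\Q_2)\cdots T_{W_j}(\Q_2)]$$
in~$\cx$. Note that $C_{j+1}$ contains $C_j\,T_{W_{j+1}}(\Q_2)$.

Let $W_1$, $W_2$, $W_3$ be the three switchings in Lemma~\ref{start}, and let
$W_4=W$. Apply Lemma~\ref{step} to $W$ and $U_0$ with
$$f(b_1,b_2,b_3)=\exp(b_1W_1)\exp(b_2W_2)\exp(b_3W_3).$$
By Lemma~\ref{start}, $f$ takes values in $H(\Q_2)$. By that lemma and
(\ref{rho}), the image of $\rho\circ df_0$ contains $(e_i)_X\wedge(e_j)_X$ for
$i<j\le3$. The three vectors $(e_i)_X$ span~$X$, so this image is~$\ext X$.
Hence $C_4$ contains $[\Spin(U_0)(\A)]$.

Suppose that $C_{4+i}$ contains $[\Spin(U_i)(\A)]$. Let $W_{5+i}$ be the
switching given by Lemma~\ref{grow} for $U_i$, and put
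$U_{i+1}=U_i+W_{5+i}U_i$. This space is stable under~$W_{5+i}$. Apply
Lemma~\ref{step} to $W_{5+i}$ and $U_{i+1}$, taking for $f$ the exponential
map on a small neighbourhood $\Omega$ of $0$ in $\so(U_i)\otimes\Q_2$. The
space $U_i\otimes\Q_2$ projects onto~$X$, so the hypothesis holds
by~(\ref{rho}). The values of $f$ lift to $\Spin(U_i)(\Q_2)$, so
$[f(\Omega)]\sub C_{4+i}$. It follows that $C_{5+i}$ contains
$[\Spin(U_{i+1})(\A)]$.

The codimension $c_i$ of $U_i$ satisfies $c_0=n-6$ and
\begin{equation}\label{codim}
c_{i+1}\le\frac{c_i(c_i-1)}{n-1}\le\frac{c_i^2}{n}.
\end{equation}
Thus $c_i\le n\exp(-6\cdot2^i/n)$. Let $i$ be least with $6\cdot2^i>n\ln n$, and
put $k=4+i$. Then $U_i=V$. Also $2^i\le\frac13n\ln n$, which gives the bound
on~$k$. By Lemma~\ref{spinor} every class occurs on~$C_k$. As the class is
locally constant, every class occurs on the dense subset which defines~$C_k$.
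\end{pf}

Let $q$ be a prime not dividing $2l$, and let $t^2\equiv-l$ (mod~$q$). Put
$$\cc(q,t)=\{x\in\F_q^n:Wx=tx\}.$$
The space $\F_q^n$ is the direct sum of the totally isotropic subspaces
$\cc(q,t)$ and $\cc(q,-t)$. So $\cc(q,t)$ is a self-dual code, and it is spanned
by the columns of $tI+W$. When $l$ is prime and $W$ is the Paley matrix, it is
an extended quadratic residue code over~$\F_q$ \cite[\S4]{Ch}. Since $q$ is odd,
vectors of $L$ can be reduced modulo~$q$.

\begin{thm}\label{codes}
Let $W$ be any skew conference matrix of order $n=l+1$ divisible by~$8$. There
are diagonal matrices $D_1,\ldots,D_k$ with entries $\pm1$, where
$$k<\log_2(n\ln n)+3,$$
which have the following property. For every even unimodular lattice $\La$ of
rank $n$ there are distinct primes $q_1,\ldots,q_k$ not dividing $2l$, and
integers $t_j$ with $t_j^2\equiv-l$ (mod~$q_j$), such that $\La$ is isometric to
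$$\frac1{\sqrt{q_1\cdots q_k}}\,
\{x\in D_n^+:(D_jx\bmod q_j)\in\cc(q_j,t_j)\textrm{ for }1\le j\le k\}.$$
\end{thm}
\begin{pf}
Let $W_j=D_jWD_j$ be the switchings of Proposition~\ref{twoadic}. We may assume
that $\La=a_1\cdots a_kL$. Identifying $\sqrt{-l}$ with $W_j$, we regard $a_j$
as an element of $(K\otimes\Q_2)^\times$.

We choose in turn $\al_1,\ldots,\al_k\in K^\times$ and prime ideals
$\cq_1,\ldots,\cq_k$ of the ring of integers $\co_K$ such that
\begin{description}
\item{(a)} $\al_j$ is very close to $a_j^{-1}$ in $K\otimes\Q_2$,
\item{(b)} $\al_j\equiv1$ (mod $lq_1\cdots q_{j-1}$), locally at each prime
dividing this modulus,
\item{(c)} away from~2 the fractional ideal $\al_j\co_K$ equals $\cq_j$, and the
norm of $\cq_j$ is a prime $q_j$ not dividing $2lq_1\cdots q_{j-1}$.
\end{description}
To do this, use weak approximation to find $\beta$ satisfying (a) and~(b). Take
$s$ large, and consider the ray class modulo $2^slq_1\cdots q_{j-1}$ of the part
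of $\beta\co_K$ prime to~2. Like every ray class, it contains infinitely many
prime ideals of degree one \cite[Chapter VII, Theorem 13.2]{Neu}. Let $\cq_j$ be
one of them which avoids the excluded primes. It differs from that part of
$\beta\co_K$ by a factor $\de$ congruent to~1 for this modulus, and we put
$\al_j=\beta\de$.

Let $A_j\in\Q[W_j]$ be the matrix corresponding to $\al_j$, and put
$A=A_k\cdots A_1$. This is a similitude of~$V$. We compute the completion of
$A\La$ at each prime~$p$, writing $L_p$ for $L\otimes\Z_p$.

At $p=2$ it is $Aa_1\cdots a_kL_2$. If the approximations in (a) are close
enough, then $Aa_1\cdots a_k$ lies in the stabilizer of~$L_2$, and the
completion is~$L_2$.

At an odd prime $p$ it is $AL_p$. If $p\ne q_j$, then $\al_j$ is a unit of
$\co\otimes\Z_p$. This follows from (c) when $p\nmid l$, and from (b) and the
inclusion $l\co_K\sub\co$ when $p\mid l$. So $A_jL_p=L_p$ by Lemma~\ref{odd}.
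Hence $AL_p=L_p$ unless $p$ is one of the~$q_j$.

Finally let $p=q_j$. Locally at $p$, the ideal $\cq_j$ is generated by $p$ and
$t_j+\sqrt{-l}$ for some $t_j$ with $t_j^2\equiv-l$ (mod~$p$). Thus
$$A_j\cdots A_1L_p=A_jL_p=pL_p+(t_jI+W_j)L_p.$$
This consists of the vectors of $L_p$ which reduce to elements of
$D_j\cc(q_j,t_j)$. By (b), the remaining factors $A_{j+1},\ldots,A_k$ act
trivially on $L_p/pL_p$, and so they preserve this lattice.

Therefore $A\La$ is the sublattice of $L$ described in the theorem. Its index
in $L$ is $(q_1\cdots q_k)^{n/2}$, so $A$ multiplies lengths by
$\sqrt{q_1\cdots q_k}$.
\end{pf}

\section{Ideal classes}

In this section $n\ge16$ is fixed and $l$ is squarefree, so that $\co=\co_K$.
For nonzero ideals $\ci$ and $\cj$, let $d(\ci,\cj)$ be the least norm of an
integral ideal in the class of $\ci\cj^{-1}$. We shall show that $L_W[\ci]$ and
$L_W[\cj]$ are unrelated once $d(\ci,\cj)$ is large.

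We use the following part of a theorem of Gorodnik and Oh
\cite[Theorem 1.7]{GO}, which is based on the work of Ratner and of Mozes and
Shah. For a semisimple group $H$ over~$\Q$, let $H(\A)^+$ be the image of the
adelic points of its simply connected cover.

\begin{prop}[Gorodnik--Oh]\label{go}
Let $H_1,H_2,\ldots$ be connected semisimple $\Q$-subgroups of a connected
semisimple $\Q$-group~$F$. Suppose that, for some prime~$p$, every nontrivial
connected normal $\Q_p$-subgroup of every $H_i$ is isotropic over~$\Q_p$. Let
$g_i\in F(\A)$, and suppose that the invariant probability measures on the
images of $H_i(\A)^+g_i$ in $F(\Q)\backslash F(\A)$ converge to a probability
measure~$\mu$. After passing to a subsequence, there are a connected
$\Q$-subgroup $M$ of $F$, and elements $\de_i\in F(\Q)$ and $h_i\in H_i(\A)^+$,
such that
\begin{description}
\item{(a)} $\de_iH_i\de_i^{-1}\sub M$ for all $i$,
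\item{(b)} $\de_ih_ig_i$ converges in $F(\A)$,
\item{(c)} if $M=F$, then $\mu$ is invariant under $F(\A)^+$.
\end{description}
\end{prop}

A \emph{Hermitian pair} over $\co$ is a marked lattice $(\La,\La_0)$ together
with an action of $\co$ which preserves both lattices, and in which complex
conjugation corresponds to transposition. The space $\La\otimes\Q$ is then a
Hermitian space of dimension $m=n/2$ over~$K$. Let $\SU$ be its special unitary
group. For $h\in\SU(\A)$ the pair $(h\La,h\La_0)$ is again Hermitian.

\begin{prop}\label{orbit}
Fix $k\ge0$. Take a sequence of values of $l$ tending to infinity. For each of
them take a Hermitian pair $(\La,\La_0)$ and ideals
$\ci_0=\co,\ci_1,\ldots,\ci_k$, in such a way that
$d(\ci_j,\ci_{j'})\to\infty$ for $j\ne j'$. Choose $h$ at random in
$\SU(\Q)\backslash\SU(\A)$, using the invariant probability measure. Then the
joint distribution of the classes of
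$$(h\La,h\La_0),\quad(h\La)[\ci_1],\quad\ldots,\quad(h\La)[\ci_k]$$
tends to $w_0\times w\times\cdots\times w$.
\end{prop}
\begin{pf}
We omit the index of the sequence. Embed $\La$ in $V$, and write
$(\La,\La_0)=(gL,gL_0)$ with $g\in\GO^+(V)(\A_f)$. Let $z_j$ be a finite idele
of $K$ which generates $\ci_j$, with $z_0=1$. It acts as an element of
$\GO^+(V)(\A_f)$ commuting with~$\SU$, and $\ci_jh\La=hz_jgL$. So we must study
the invariant measure on the orbit
$$\{([hz_0g],\ldots,[hz_kg]):h\in\SU(\A)\}\sub\cx^{k+1}.$$
As $\cx$ is compact, we may assume that these measures converge to a
probability measure~$\mu$. By Lemma~\ref{spinor} it is enough to prove that
$\mu$ is invariant under $\Spin(V)(\A)^{k+1}$.

Since $m\ge3$, the group $\SU$ is simply connected, absolutely almost simple, and
isotropic over every~$\Q_p$. Apply Proposition~\ref{go} to its diagonal image in
$F=G^{k+1}$. We have to show that $M=F$. Replace $\La$ by $h\La$, where $h$ is
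the element in~(b), and lift the components of $\de$ to rational similitudes
$\de_0,\ldots,\de_k$ of~$V$. The stabilizer of a lattice is open. So by (b),
after rescaling the $\de_j$ and discarding finitely many terms, the lattices
\begin{equation}\label{fixed}
N_j=\de_j\,\ci_j\La\qquad(0\le j\le k)
\end{equation}
do not depend on the term of the sequence.

Let $\mathfrak m\sub\so(V)^{k+1}$ be the Lie algebra of~$M$, and let
$\mathfrak m_j$ be its projection to the $j$-th factor. By (a),
$\de_j^{-1}\mathfrak m_j\de_j$ contains the Lie algebra $\su$ of~$\SU$. Let $E$
be an eigenspace of $\sqrt{-l}$ in $V\otimes\C$. As a module for~$\su$,
$$\so(V)\otimes\C=\mathfrak{sl}(E)\oplus\C\oplus\ext E\oplus\ext\overline E.$$
Since $m\ge8$, the four summands are irreducible and no two are isomorphic.
A rational subalgebra containing $\su$ therefore contains both or neither of the
last two. If it contains both, then it is all of $\so(V)$, because these two
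summands generate an ideal. If it contains neither, then its derived algebra
is~$\su$. The commutant of $\su$ in $\mathrm{End}(V)$ is~$K$. So if
$\mathfrak m_j\ne\so(V)$, then $K$ is isomorphic to the commutant of the fixed
algebra $[\mathfrak m_j,\mathfrak m_j]$. This is impossible as $l\to\infty$.
Hence $\mathfrak m_j=\so(V)$ for all~$j$.

A subalgebra of a product of simple Lie algebras which projects onto each factor
and onto each pair of factors is the whole product. So if $M\ne F$, Goursat's
lemma gives $j\ne j'$ such that the projection of $\mathfrak m$ to these two
factors is the graph of an automorphism of $\so(V)$. As $n>8$, this automorphism
is conjugation by a similitude $\sigma$ of~$V$, which can be taken rational by
Hilbert's Theorem~90. Multiplying $\sigma$ by an integer, we arrange that
$\sigma N_j\sub N_{j'}$. Let $C$ be the index. Neither $\sigma$ nor $C$ depends
on the term of the sequence.

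By (a), the element $\beta=\de_{j'}^{-1}\sigma\de_j$ commutes with $\su$, and so
lies in~$K^\times$. By (\ref{fixed}), $\beta\ci_j\La$ is a sublattice of index
$C$ in $\ci_{j'}\La$. Thus the ideal $\beta\ci_j\ci_{j'}^{-1}$ is integral and
has norm $C^{2/n}$. This contradicts $d(\ci_j,\ci_{j'})\to\infty$. Hence $M=F$.
\end{pf}

\begin{thm}\label{indep}
Let $n\ge16$ be divisible by~$8$, and let $k\ge0$ and $\ep>0$. There is a number
$A$ with the following property. Suppose that $l\ge A$ is squarefree with
$l\equiv7$ (mod~$8$), and that $\ci_0=\co,\ci_1,\ldots,\ci_k$ are ideals with
$d(\ci_j,\ci_{j'})\ge A$ for $j\ne j'$. Then $\cw_n(l)$ is not empty, and for $W$
chosen uniformly from $\cw_n(l)$ the distribution of
$$(L_W[\ci_1],\ldots,L_W[\ci_k])\in\cg_n^k$$
differs from $w\times\cdots\times w$ by at most $\ep$ on every subset. In
particular, if $\ep$ is small, every $k$-tuple of even unimodular lattices of
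rank $n$ occurs.
\end{thm}
\begin{pf}
We first check that Hermitian pairs over $\co$ exist. By the three squares
theorem $l-4$ is a sum of three odd squares, so $l$ is a sum of seven. Left
multiplication by the pure octonion with these seven odd coordinates has its
matrix in $\cw_8(l)$. By Lemma~\ref{odd} it makes $(D_8^+,D_8)$ a Hermitian pair
of rank~8. Adding $n/8-1$ copies of $D_8^+$ to both lattices gives one of
rank~$n$.

There are finitely many isomorphism classes of Hermitian pairs over~$\co$. Let
$\nu$ be the probability measure on them which weights each in inverse
proportion to its number of automorphisms. On each genus, $\nu$ is a multiple of
the image of the invariant measure on the adelic quotient of the unitary group.
That measure is an average of the invariant measures on the orbits
of~$\SU(\A)$. So $\nu$ is an average of distributions of the kind considered in
Proposition~\ref{orbit}. That proposition applies to every sequence, and its
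conclusion is therefore uniform. Hence under $\nu$ the joint distribution of
$$(\La,\La_0),\quad\La[\ci_1],\quad\ldots,\quad\La[\ci_k]$$
tends to $w_0\times w\times\cdots\times w$ as $A\to\infty$.

Now condition on the event that $(\La,\La_0)$ is isometric to $(L,L_0)$. The
probability of this event tends to $w_0(L,L_0)>0$. So the event is possible for
large~$A$, and the conditional distribution of the other $k$ classes tends to
$w\times\cdots\times w$. By Lemma~\ref{odd}, the Hermitian pairs in this event
correspond to the orbits of the finite group $\Aut(L,L_0)$ acting on $\cw_n(l)$
by conjugation. The size of an orbit is inversely proportional to the number of
automorphisms of the pair. Thus the conditional measure is the image of the
uniform measure on~$\cw_n(l)$.
\end{pf}

Let $h(l)$ be the class number of~$K$. Chapman noted that one matrix gives at
most $h(l)$ lattices. We can now say which lattices these usually are.

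\begin{thm}\label{equi}
Let $n\ge16$ be divisible by~$8$ and let $\ep>0$. Call $W\in\cw_n(l)$ \emph{good}
if, for every $\La\in\cg_n$, the proportion of ideal classes $[\ci]$ with
$L_W[\ci]\cong\La$ is within $\ep$ of~$w(\La)$. As $l\to\infty$ through
squarefree integers congruent to $7$ modulo~$8$, the proportion of good matrices
tends to~$1$.
\end{thm}
\begin{pf}
Fix $\La$. For an ideal class $c=[\ci]$, let $\xi_c(W)$ be $1-w(\La)$ if
$L_W[\ci]\cong\La$, and $-w(\La)$ otherwise. Given $\eta>0$, take $A$ from
Theorem~\ref{indep} with $k=2$ and with $\eta$ in place of~$\ep$. There are at
most $A^2$ ideals of norm less than~$A$. So, for $l\ge A$, that theorem applies
to all but at most $3A^2h(l)$ ordered pairs $(c,c')$. When it applies, the mean
of $\xi_c\xi_{c'}$ over $W$ is at most $2\eta$. The mean square of
$h(l)^{-1}\sum_c\xi_c$ is therefore at most $2\eta+3A^2/h(l)$. By Heilbronn's
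theorem $h(l)\to\infty$, and $\eta$ was arbitrary. So the mean square tends to
zero, and the result follows from Chebyshev's inequality.
\end{pf}

\section{Examples}

\subsection{Limits of the construction}

Suppose that $l$ is squarefree. An ideal of norm $a$ contains~$a$, so the minimum
norm of $L_W[\ci]$ is at most $d(\ci,\cj)$ times that of $L_W[\cj]$. Every ideal
class contains an ideal of norm at most $\sqrt{l/3}$, and so $L_W[\ci]$ has
minimum norm at most $2\sqrt{l/3}$. On the other hand, by the theorem of Conway
and Thompson there are even unimodular lattices of minimum norm at least
$(1+o(1))n/(2\pi e)$ \cite[Chapter~7]{CS}. For large $n$, then, we cannot take
$k=1$ in Theorem~\ref{codes}, and we cannot drop the hypothesis on
$d(\ci_j,\ci_{j'})$ in Theorem~\ref{indep}. We do not know whether a bounded
number of primes is enough in Theorem~\ref{codes}.

\subsection{$l=23$, $47$ and $71$}

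Take $W$ to be the Paley matrix. The codimensions in (\ref{codim}) are even.
For $n=24$ they are at most $18$, $12$, $4$, $0$. Hence each of the 24 Niemeier
lattices is obtained from seven quadratic residue codes of length~24, with the
same seven sign patterns in every case.

For $n=48$ the codimensions are at most $42$, $36$, $26$, $12$, $2$, $0$, and for
$n=72$ they are at most $66$, $60$, $48$, $30$, $12$,~$0$. So nine quadratic
residue codes are enough in both ranks. This covers all the extremal lattices of
rank~48, and Nebe's extremal lattice of rank~72 \cite{Nebe}.

\subsection{Ranks 16 and 24}

Chapman gave two conference matrices of order~16. The non-principal ideal class
of $\Q(\sqrt{-15})$ yields $E_8\oplus E_8$ for one of them and $D_{16}^+$ for the
other \cite[\S5.3]{Ch}. These lattices have weights $286/691$ and $405/691$. By
Theorem~\ref{equi}, for large $l$ almost every matrix in $\cw_{16}(l)$ divides
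the ideal classes between the two lattices in nearly these proportions.

For large~$l$, almost every matrix in $\cw_{24}(l)$ yields all 24 Niemeier
lattices. The proportion of ideal classes which give the Leech lattice is close
to its weight, which is about $1.5\times10^{-5}$.

\begin{thebibliography}{99}
\bibitem{BSC} A. Bonnecaze, P. Sol\'e and A. R. Calderbank, Quaternary quadratic
residue codes and unimodular lattices, \emph{IEEE Trans. Inform. Theory}
\textbf{41} (1995), 366--377.
\bibitem{Ch} R. Chapman, Conference matrices and unimodular lattices,
arXiv:math/0007116 (2000).
\bibitem{Che} G. Chenevier, Statistics for Kneser $p$-neighbors,
\emph{Bull. Soc. Math. France} \textbf{150} (2022), 473--516.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices
and Groups}, third edition, Springer, 1999.
\bibitem{EV} J. S. Ellenberg and A. Venkatesh, Local-global principles for
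representations of quadratic forms, \emph{Invent. Math.} \textbf{171} (2008),
257--279.
\bibitem{EM} A. Eskin and C. McMullen, Mixing, counting, and equidistribution in
Lie groups, \emph{Duke Math. J.} \textbf{71} (1993), 181--209.
\bibitem{GO} A. Gorodnik and H. Oh, Rational points on homogeneous varieties and
equidistribution of adelic periods, \emph{Geom. Funct. Anal.} \textbf{21}
(2011), 319--392.
\bibitem{HM} R. E. Howe and C. C. Moore, Asymptotic properties of unitary
representations, \emph{J. Funct. Anal.} \textbf{32} (1979), 72--96.
\bibitem{Kha} I. Khayutin, Joint equidistribution of CM points,
\emph{Ann. of Math.} \textbf{189} (2019), 145--276.
\bibitem{Nebe} G. Nebe, An even unimodular 72-dimensional lattice of minimum~8,
\emph{J. Reine Angew. Math.} \textbf{673} (2012), 237--247.
\bibitem{Neu} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.
\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number
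Theory}, Academic Press, 1994.
\bibitem{Sak} R. Sakamoto, Two extremal even unimodular lattices of rank~88,
arXiv:2609.15633 (2026).
\end{thebibliography}

\end{document}
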